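\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\thetatwo}{\Theta_2^p}
\newcommand{\dr}{\texttt{DodgsonRanking}}
\newcommand{\dw}{\texttt{DodgsonWinner}}
\newcommand{\score}{\mathit{Score}}
\newcommand{\card}[1]{\lVert #1\rVert}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\nobreak\hfill\rule[-1.5pt]{5pt}{10.5pt}\par\medskip}

\title{Dodgson Elections with One Voter per Vertex:\\
A Short Proof of Completeness for Parallel Access to NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Lewis Carroll's voting system of 1876 elects the candidates who need the
fewest exchanges of neighboring entries on the ballots in order to beat every
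rival by a majority. Hemaspaandra, Hemaspaandra, and Rothe proved that its
winner and ranking problems are complete for $\thetatwo$, the class capturing
parallel access to NP. We give a much shorter proof. It builds a single
election from two graphs, with one voter for each vertex and the same pattern
on every ballot. The scores of two candidates reveal the two vertex cover
numbers, and one observation rules out all other candidates. The only hardness
result we assume is the NP-completeness of 3SAT.
\end{abstract}

\section{Introduction}

A Condorcet winner is a candidate whom, against any one rival, a strict majority
of the voters prefer. Majorities can run in cycles, so an election may have no
such candidate. Charles Dodgson, better known as Lewis Carroll, suggested in 1876
that one count how many exchanges of neighboring candidates on the ballots each
candidate needs to become a Condorcet winner, and elect whoever needs the
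fewest~\cite{Dod76}.

Bartholdi, Tovey, and Trick~\cite{BTT89} showed that it is NP-hard to tell
whether a candidate wins such an election (\dw), and also to tell whether one
candidate does at least as well as another (\dr). Hemaspaandra, Hemaspaandra, and
Rothe~\cite{HHR97} then proved both problems $\thetatwo$-complete. Their lower
bound combines a hardness criterion of Wagner~\cite{Wag87} with three election
constructions. The first encodes three-dimensional matching by a score that takes
one of two consecutive values. The second adds the scores of a list of elections.
The third merges two elections, using five groups of voters and a case analysis
to show that no unintended candidate wins. The later exposition in~\cite{FHHR09}
follows the same route (see also the survey~\cite{CHH16}), and we know of no
shorter proof in the literature.

\emph{We prove both completeness results using one election construction with
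one ballot pattern.} We need neither Wagner's criterion nor any previously known
$\thetatwo$-complete problem, and we use none of the lemmas of~\cite{HHR97}.

Our method has three ingredients. First, we do all addition on graphs, where it is
simply disjoint union. Second, we do not determine scores exactly: it is enough
that a vertex cover number can be recovered from a score by dividing and rounding
down. Third, we split the voters into two equal halves and the auxiliary
candidates into two large camps, and each half ranks the other half's camp last.
No auxiliary candidate then defeats anyone in the opposite camp, so all of them
have high scores. The same split creates the pairwise ties that encode the graphs,
so no voters have to be added to balance the tallies.

The symmetric election is the contribution of this paper, and the ideas around it
come from earlier work. Encoding a covering problem with elements as candidates
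and sets as voters goes back to~\cite{BTT89}. Blocks of dummy candidates that make
moves expensive appear in~\cite{HHR97}, and Caragiannis et al.~\cite{CCF12} use
such blocks to make one candidate's score approximately proportional to the size
of a minimum set cover. The plan of letting two mutually tied candidates stand for
two instances is from~\cite{HHR97}, as is the easy upper bound. Comparing the
vertex cover numbers of two graphs is known to be
$\thetatwo$-complete (see~\cite{Wag87,SV00,HSV05}), and comparison problems of this
kind underlie the hardness proofs for Young elections~\cite{RSV03} and Kemeny
elections~\cite{HSV05,Mad26}. To keep the whole argument in view, we prove the
version we need as Lemma~\ref{l:graphs}. That proof joins the standard technique
of counting yes-answers (see~\cite{Hem89,SV00,LM17}) to Karp's reduction from
satisfiability~\cite{Kar72}.

\section{Preliminaries}

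We write $\card{A}$ for the size of a set or list $A$. A language is in
$\thetatwo$ if it is decided by a polynomial-time machine that writes down one
list of queries to an NP set, receives all the answers at once, and then accepts
or rejects. (Allowing logarithmically many sequential queries instead gives the
same class~\cite{Hem89,KSW87}.) We take the machine to be clocked, so that it halts
in polynomial time even when given wrong answers. Hardness and completeness refer
to polynomial-time many-one reductions.

A 3CNF formula is a nonempty conjunction of clauses, each a disjunction of exactly
three literals, repetitions allowed. We use Cook's Theorem~\cite{Coo71,Kar72} in
the following form: for each NP set there is a polynomial-time function that maps
every string to a 3CNF formula, which is satisfiable exactly if the string is in
the set.

Graphs are finite, undirected, and simple, and $E(G)$ is the edge set of $G$. A
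\emph{vertex cover} is a set of vertices that meets every edge, and $\tau(G)$ is
the least size of a vertex cover of $G$. The vertex covers are exactly the
complements of the independent sets, and $\tau$ is additive over disjoint unions.
If $G$ has $n$ vertices and at least one edge, then $1\le\tau(G)<n$.

\section{The Complexity of Dodgson Elections via Vertex Covers}

An \emph{election} consists of a finite set $C$ of candidates and a nonempty list
$V$ of voters, each given by a strict linear order on $C$. As in~\cite{HHR97}, we
write orders from worst to best, so the voter $\langle x<y<z\rangle$ likes $z$
most. Candidate $x$ \emph{defeats} candidate $y$ if more than half of the voters
rank $x$ above $y$, and a \emph{Condorcet winner} defeats everyone else. A
\emph{switch} exchanges two adjacent candidates in one voter's order. The
\emph{Dodgson score} of $x$, written $\score(x)$, is the length of a shortest
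sequence of switches after which $x$ is a Condorcet winner. The candidates of
least score are the \emph{winners}.

\begin{description}\setlength{\itemsep}{0pt}
\item[Decision Problem:] \dr
\item[Instance:] An election and two of its candidates, $c$ and $d$.
\item[Question:] Does $\score(c)\le\score(d)$ hold?
\end{description}

\begin{description}\setlength{\itemsep}{0pt}
\item[Decision Problem:] \dw
\item[Instance:] An election and one of its candidates, $c$.
\item[Question:] Does $\score(c)\le\score(z)$ hold for every candidate $z$?
\end{description}

Our goal is the following theorem of Hemaspaandra, Hemaspaandra, and Rothe.

\begin{theorem}\label{t:main}
\textup{\textbf{\cite{HHR97}}}
\dr\ and \dw\ are both $\thetatwo$-complete.
\end{theorem}

Since $\thetatwo$ contains coNP, neither problem can be in NP unless
$\mathrm{NP}=\mathrm{coNP}$. This gives their corollary as well.

\begin{corollary}
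\textup{\textbf{\cite{HHR97}}}
If either problem is $\mathrm{NP}$-complete, then the polynomial hierarchy
collapses to $\mathrm{NP}$.
\end{corollary}

The lower bounds rest on two lemmas. The first turns a $\thetatwo$ computation
into a pair of graphs, and the second turns a pair of graphs into an election.

\begin{lemma}\label{l:graphs}
Let $L\in\thetatwo$. From a string $x$ one can compute in polynomial time two
vertex-disjoint graphs $G$ and $H$, with equally many vertices and at least one
edge each, such that $\tau(G)<\tau(H)$ if $x\in L$, and $\tau(G)>\tau(H)$ if
$x\notin L$.
\end{lemma}

\begin{lemma}\label{l:election}
From two vertex-disjoint graphs $G$ and $H$, each with $n$ vertices and at least
one edge, one can compute in polynomial time an election with candidates $c$ and
$d$ such that
\begin{description}\setlength{\itemsep}{0pt}
\item[(i)] $n^2\tau(G)\le\score(c)<n^2(\tau(G)+1)\le n^3$,
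\item[(ii)] $n^2\tau(H)\le\score(d)<n^2(\tau(H)+1)\le n^3$, and
\item[(iii)] $\score(z)\ge n^3$ for every other candidate $z$.
\end{description}
\end{lemma}

We prove the lemmas in turn and then deduce the theorem.

\proofof{Lemma~\ref{l:graphs}}
Let $M$ decide $L$ by parallel queries to $B\in\mathrm{NP}$, and let
$q_1,\ldots,q_k$ be its queries on input $x$. Put $J^*=\{i\mid q_i\in B\}$. Call a
set $J\subseteq\{1,\ldots,k\}$ \emph{accepting} if $M$ accepts $x$ when the answer
``yes'' is given to exactly the queries with index in $J$, and \emph{rejecting}
otherwise. For $0\le j\le k$, consider the statements
\begin{align*}
A_j&:\quad\text{$J^*$ has an accepting subset of size at least $j$,}\\
R_j&:\quad\text{$J^*$ has a rejecting subset of size at least $j$.}
\end{align*}
Let $a$ be the number of true $A_j$, and $r$ the number of true $R_j$. If $x\in L$,
then $J^*$ is accepting and its rejecting subsets are all proper, so
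$a=\card{J^*}+1>r$. Symmetrically, if $x\notin L$ then $r>a$.

Both $A_j$ and $R_j$ are NP predicates of $(x,j)$: guess $J$, guess a witness for
$q_i\in B$ for each $i\in J$, and run $M$. Cook's Theorem thus turns each of the
$2(k+1)$ statements into a 3CNF formula that is satisfiable exactly if the statement
is true. By repeating clauses, we give all these formulas the same number $m$ of
clauses.

For each formula, form a graph on its $3m$ literal occurrences, joining two
occurrences if they lie in the same clause or are complementary. An independent
set picks at most one literal per clause and no complementary pair. So it has size
at most $m$, and size $m$ is attainable exactly if the formula is satisfiable. Now
add $m-1$ new vertices, adjacent to all the old vertices but not to each other.
The largest independent set then has size $m$ if the formula is satisfiable, and
size $m-1$ if not. As there are $4m-1$ vertices, the vertex cover number is $3m-1$
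or $3m$, respectively.

Let $G$ be the disjoint union of the graphs for $A_0,\ldots,A_k$, and let $H$ be
the disjoint union of the graphs for $R_0,\ldots,R_k$. Each has $(4m-1)(k+1)$
vertices and contains an edge, and
\[
\tau(G)=3m(k+1)-a,\qquad \tau(H)=3m(k+1)-r.
\]
The lemma follows.\done

\proofof{Lemma~\ref{l:election}}
The candidates are $c$, $d$, the edges of both graphs, and some \emph{dummies}:
each vertex $v$ of either graph gets its own block $P_v$ of $n^2$ dummies and its
own block $Q_v$ of $n^3$ dummies. Let $X$ consist of the edges and dummies that
come from $G$, and let $Y$ consist of those that come from $H$. Let $E_v$ be the
set of edges incident with $v$.

There are $2n$ voters, one for each vertex $v$:
\begin{align*}
&\langle\, Y<\cdots<c<P_v<E_v<d<Q_v<E(G)\setminus E_v\,\rangle
   &&\text{if $v$ is a vertex of $G$,}\\
&\langle\, X<\cdots<d<P_v<E_v<c<Q_v<E(H)\setminus E_v\,\rangle
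   &&\text{if $v$ is a vertex of $H$.}
\end{align*}
The dots stand for the dummies of the other vertices of $v$'s own graph, and the
order within each set is arbitrary. We call these voters $G$-voters and
$H$-voters. There are $O(n^4)$ candidates, and the election can be written down in
polynomial time. The construction is symmetric under exchanging $(G,X,c)$ with
$(H,Y,d)$, so it suffices to prove (iii) and~(i).

\smallskip
\emph{Property (iii).} By symmetry, let $z\in X$. The $H$-voters, who are half of
all voters, rank $z$ below every member of $Y$. So $z$ must be switched at least
once with each member of $Y$, and $\score(z)\ge\card{Y}\ge n^3$.

\smallskip
\emph{The upper bound in (i).} A dummy is above $c$ for at most one voter, and an
edge of $H$ is above $c$ for exactly $n-2$ voters. Since $n\ge2$, candidate $c$
already defeats all of these. The remaining rivals, namely $d$ and the edges of
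$G$, are above $c$ for exactly the $n$ $G$-voters. Against each of them, $c$ needs
one more vote.

Take a minimum vertex cover of $G$, which is nonempty. For each vertex $v$ in it,
move $c$ up past $P_v$, $E_v$, and $d$ in the order of voter $v$. This gains all
the missing votes and loses none. Since $\card{E_v}\le n-1$, it takes at most
$n^2+n$ switches per vertex of the cover. Using $\tau(G)<n$, we get
\[
\score(c)\le(n^2+n)\,\tau(G)<n^2(\tau(G)+1)\le n^3.
\]

\emph{The lower bound in (i).} Fix a shortest sequence of switches that makes $c$ a
Condorcet winner. We have just seen that its length is less than $n^3$. Let $e$ be
an edge of $G$. Since $c$ needs another vote against $e$, some $G$-voter $v$ ends
up ranking $c$ above $e$. Every candidate who started between $c$ and $e$ in this
voter's order must have been switched there with $c$ or with $e$, as it would
otherwise still be above $c$ and below $e$. If $e$ were not in $E_v$, these
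candidates would include all $n^3$ members of $Q_v$, which is too many. Hence $v$
is an endpoint of $e$. Moreover, $P_v$ started between $c$ and $e$, so voter $v$
undergoes at least $n^2$ switches.

Thus the vertices of $G$ whose voters undergo at least $n^2$ switches form a vertex
cover of $G$, and so $\score(c)\ge n^2\tau(G)$.\done

\proofof{Theorem~\ref{t:main}}
For membership in $\thetatwo$ we argue as in~\cite{HHR97}. No score exceeds
$s=\card{C}\cdot\card{V}$, since that many switches can lift a candidate to the top
of every order. For $j\le s$, the question whether $\score(z)\le j$ is an NP
question, as one can guess the switches. Asking it in parallel for all $z\in C$
and all $j$ with $0\le j\le s$ reveals every score, and this decides both problems.

For hardness, let $L\in\thetatwo$. Given $x$, apply Lemma~\ref{l:graphs} and then
Lemma~\ref{l:election}. In the resulting election, $c$ and $d$ both have lower
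scores than all other candidates. If $x\in L$, then $\tau(G)+1\le\tau(H)$, and so
\[
\score(c)<n^2(\tau(G)+1)\le n^2\tau(H)\le\score(d).
\]
If $x\notin L$, then symmetrically $\score(d)<\score(c)$. Therefore
\[
x\in L\iff\score(c)\le\score(d)\iff c\text{ is a winner}.
\]
So the same election reduces $L$ both to \dr\ and to \dw.\done

\section{Conclusions}

The $\thetatwo$-hardness of both \dr\ and \dw\ follows from one symmetric election
with one voter per vertex. The sum and merge lemmas of~\cite{HHR97} give exact
score formulas for arbitrary elections with an odd number of voters. We have not
reproved those lemmas, and our proof shows that the completeness theorems do not
need them.

Every election produced in the proof of Theorem~\ref{t:main} has exactly one
winner. Hence the proof also shows, with no change, that deciding whether a
candidate is the \emph{unique} Dodgson winner is $\thetatwo$-complete, a result
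due to Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR06}.

\begin{thebibliography}{FHHR09}\small

\bibitem[BTT89]{BTT89}
J.~Bartholdi III, C.~Tovey, and M.~Trick.
Voting schemes for which it can be difficult to tell who won the election.
\emph{Social Choice and Welfare}, 6(2):157--165, 1989.

\bibitem[CCF$^+$12]{CCF12}
I.~Caragiannis, J.~Covey, M.~Feldman, C.~Homan, C.~Kaklamanis, N.~Karanikolas,
A.~Procaccia, and J.~Rosenschein.
On the approximability of Dodgson and Young elections.
\emph{Artificial Intelligence}, 187--188:31--51, 2012.

\bibitem[CHH16]{CHH16}
I.~Caragiannis, E.~Hemaspaandra, and L.~Hemaspaandra.
Dodgson's rule and Young's rule.
In \emph{Handbook of Computational Social Choice}, chapter~5.
Cambridge University Press, 2016.

\bibitem[Coo71]{Coo71}
S.~Cook.
The complexity of theorem-proving procedures.
In \emph{Proceedings of the 3rd ACM Symposium on Theory of Computing},
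pages 151--158, 1971.

\bibitem[Dod76]{Dod76}
C.~Dodgson.
\emph{A Method of Taking Votes on More than Two Issues}.
Pamphlet, Clarendon Press, Oxford, 1876.

\bibitem[FHHR09]{FHHR09}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
A richer understanding of the complexity of election systems.
In \emph{Fundamental Problems in Computing: Essays in Honor of Professor Daniel
J.~Rosenkrantz}. Springer, 2009. arXiv:cs/0609112.

\bibitem[Hem89]{Hem89}
L.~Hemachandra.
The strong exponential hierarchy collapses.
\emph{Journal of Computer and System Sciences}, 39(3):299--322, 1989.

\bibitem[HHR97]{HHR97}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Exact analysis of Dodgson elections: Lewis Carroll's 1876 voting system is
complete for parallel access to NP.
\emph{Journal of the ACM}, 44(6):806--825, 1997. arXiv:cs/9907036.

\bibitem[HHR06]{HHR06}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
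Hybrid elections broaden complexity-theoretic resistance to control.
arXiv:cs/0608057, 2006.

\bibitem[HSV05]{HSV05}
E.~Hemaspaandra, H.~Spakowski, and J.~Vogel.
The complexity of Kemeny elections.
\emph{Theoretical Computer Science}, 349(3):382--391, 2005.

\bibitem[Kar72]{Kar72}
R.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem[KSW87]{KSW87}
J.~K\"obler, U.~Sch\"oning, and K.~Wagner.
The difference and truth-table hierarchies for NP.
\emph{RAIRO Theoretical Informatics and Applications}, 21:419--435, 1987.

\bibitem[LM17]{LM17}
T.~Lukasiewicz and E.~Malizia.
A novel characterization of the complexity class $\Theta_k^{\mathrm P}$ based on
counting and comparison.
\emph{Theoretical Computer Science}, 694:21--33, 2017.

\bibitem[Mad26]{Mad26}
P.~Madarasi.
The complexity of Kemeny aggregation with three rankings.
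arXiv:2607.28588, 2026.

\bibitem[RSV03]{RSV03}
J.~Rothe, H.~Spakowski, and J.~Vogel.
Exact complexity of the winner problem for Young elections.
\emph{Theory of Computing Systems}, 36(4):375--386, 2003.

\bibitem[SV00]{SV00}
H.~Spakowski and J.~Vogel.
$\Theta_2^p$-completeness: A classical approach for new results.
In \emph{Proceedings of FST TCS 2000}, Lecture Notes in Computer Science 1974,
pages 348--360. Springer, 2000.

\bibitem[Wag87]{Wag87}
K.~Wagner.
More complicated questions about maxima and minima, and some closures of NP.
\emph{Theoretical Computer Science}, 51:53--80, 1987.

\end{thebibliography}

\end{document}
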